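\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{On quadratic twists of analytic rank $2$ or $4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naccarato recently proved that an elliptic curve over $\Q$ whose quadratic twists all satisfy the Riemann Hypothesis has infinitely many twists of analytic rank $2$ or $4$. We give a short proof of this theorem. The self-duality of plane lattices takes the place of all computations with exponential sums, and the infinitude of the twists is read off from the explicit formula, with no sieve or counting argument.
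\end{abstract}

\maketitle

\section{Curves of prescribed rank: a brief overview}

Let $E/\Q$ be an elliptic curve of conductor $N_E$. By modularity \cite{bcdt}, its $L$-function $L(E,s)$ is entire. The order of vanishing at $s=1$ is the \textit{analytic rank} $\ran(E)$, and $\omega(E)=(-1)^{\ran(E)}$ is the \textit{root number}. According to the Birch--Swinnerton-Dyer conjecture, $\ran(E)$ is the rank of the group $E(\Q)$.

\subsection{Algebraic and analytic rank $2$}

Zywina \cite{zw} proved that $E(\Q)$ has rank exactly $2$ for infinitely many $E$. The corresponding question for the analytic rank was taken up by Naccarato \cite{nac}, who showed under the Riemann Hypothesis that one of the values $2$ and $4$ occurs infinitely often in each quadratic twist family.

\subsection{Main result}

The purpose of this note is to give a simpler proof of that result, \cite[Theorem 1]{nac}. The last sentence of the statement below is a by-product of our argument.

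\begin{teo}\label{mainthm}
Let $E/\Q$ be an elliptic curve, and assume the Riemann Hypothesis for the $L$-functions of all its quadratic twists $E^d$. Then $\ran(E^d)\in\{2,4\}$ for infinitely many squarefree integers $d$. More precisely, for every sufficiently large $D$ there is such a $d$ with $D^{1/9}\le |d|\le D$.
\end{teo}

We keep the strategy of \cite{nac}. In \S\ref{method} we say what is borrowed from that paper and which of its steps are no longer needed.

\subsection{Notation and conventions}

The curve $E$ is fixed, and we put $q=8N_E$. After rescaling an integral Weierstrass model, we may assume that
\[
E:\ y^2=f(x)=x^3+ax+b,\qquad a,b\in q\Z .
\]
Thus $q$ divides $\Delta=-16(4a^3+27b^2)$. The letter $\ell$ stands for any prime, while \textit{$p$ always stands for a prime not dividing $\Delta$}. We write $a_p=a_p(E)=-\sum_{x\bmod p}\bigl(\frac{f(x)}p\bigr)$. Implied constants may depend on $E$, on $\epsilon>0$, and on the weight $W$ fixed in \S\ref{family}.

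We normalize the Fourier transform of $W\in C_c^\infty(\R^2)$ by means of the determinant:
\[
\widehat W(w)=\int_{\R^2}W(z)\exp\bigl(-2\pi i\det(z,w)\bigr)\,dz .
\]
A basis of a lattice $\Gamma\subset\R^2$ of covolume $m$ has determinant $\pm m$, so the dual of $\Gamma$ for this pairing is $m^{-1}\Gamma$. This classical self-duality gives Poisson summation the form
\begin{equation}\label{poisson}
\sum_{w\in\Gamma}W(w/T)=\frac{T^2}{m}\sum_{w\in\Gamma}\widehat W\Bigl(\frac{Tw}{m}\Bigr)\qquad(T>0).
\end{equation}

\section{Ranks of quadratic twists}

\subsection{Standard facts}

For an integer $n\ne0$, let $E^n$ be the twist $ny^2=f(x)$. Up to isomorphism it depends only on the squarefree part $d$ of $n$. We have $N_{E^n}\ll d^2$, and $a_p(E^n)=\bigl(\frac np\bigr)a_p$ for $p\nmid n$. Hasse's bound $|a_\ell(E^n)|\le2\sqrt\ell$ holds at every prime. If $d\equiv1\pmod4$ is coprime to $N_E$ and $\chi_d$ is the Kronecker symbol $\bigl(\frac d\cdot\bigr)$, then \cite[(1.1)]{hb}
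\begin{equation}\label{root}
\omega(E^d)=\omega(E)\operatorname{sgn}(d)\chi_d(N_E).
\end{equation}
Finally, by the work of Gross--Zagier and Kolyvagin \cite{gz,kol}, an elliptic curve over $\Q$ with a rational point of infinite order has positive analytic rank.

\subsection{A subfamily of twists with positive even rank}\label{family}

The following construction goes back to Gouv\^ea and Mazur \cite{gm}, and the use of heights follows Le Boudec \cite{leb}. For $w=(u,v)\in\Z^2$ put
\[
F(w)=v(u^3+auv^2+bv^3),
\]
so that $F(w)=v^4f(u/v)$ when $v\neq0$. Let
\[
I=\{(u,v)\in\Z^2:\ u\equiv v \ (\mathrm{mod}\ q),\ \gcd(v,q)=1\}.
\]

\begin{lem}\label{even}
There is $C>0$ such that, for every $w=(u,v)\in I$ in the cone $\omega(E)u>Cv>0$, we have $F(w)\ne0$, and $\ran(E^{F(w)})$ is even and at least $2$.
\end{lem}

\begin{proof}
The $x$-coordinates of the torsion points of $E(\overline\Q)$ have bounded height \cite[Theorem VIII.9.3]{sil}, so the rational ones are bounded in absolute value. Take $C$ larger than this bound and than the absolute values of the roots of $f$. Then $F(w)$ is nonzero, of sign $\omega(E)$. The rational point $(u/v,1/v^2)$ of $E^{F(w)}$ corresponds to a point of $E(\overline\Q)$ with $x$-coordinate $u/v$, so it has infinite order. Hence $\ran(E^{F(w)})>0$.

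Since $F(w)\equiv v^4\pmod q$, its squarefree part $d$ is the square of a unit modulo $8N_E$. Therefore $d\equiv1\pmod 8$ and $\chi_d(N_E)=1$, and \eqref{root} gives $\omega(E^d)=1$.
\end{proof}

From now on, $W\in C_c^\infty(\R^2)$ is a fixed nonnegative function supported in this cone, with $\widehat W(0)=\int W=1$.

\section{The explicit formula and an overview of the method}

\subsection{The explicit formula}

We assume the hypothesis of Theorem \ref{mainthm} for the rest of the note. We need three standard analytic results, all of which are also inputs to \cite{nac}. For $n\neq 0$ and $Y\ge1$, set
\[
P_n(Y)=-\sum_{\ell\le Y}\frac{a_\ell(E^n)\log\ell}{\ell}.
\]
The first result is the rank bound given by the explicit formula: for $X\ge2$,
\begin{equation}\label{explicit}
\ran(E^n)\le\frac{\log N_{E^n}}{\log X}+\frac12+\frac{2}{\log^2X}\int_1^XP_n(Y)\frac{dY}{Y}
+O\Bigl(\frac{\log\log(3|n|)}{\log X}\Bigr).
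\end{equation}
See \cite[\S2]{hb}, where the integral is written as a sum over primes with the weight $1-\log\ell/\log X$. The term $\frac12$ comes from the squares of primes and is due to Goldfeld \cite{gold}.

The second is the bound
\begin{equation}\label{rh}
P_n(Y)\ll(|n|Y)^\epsilon .
\end{equation}
It follows by partial summation from the prime number theorem under the Riemann Hypothesis, $\sum_{\ell\le Y}a_\ell(E^n)\ell^{-1/2}\log\ell\ll Y^{1/2}\log^2(N_{E^n}Y)$; see \cite[Theorem 5.15]{ik}, and compare \cite[Lemma 6]{hb}.

The third is the unconditional Rankin--Selberg estimate (see for instance \cite[(62)]{mn})
\begin{equation}\label{rs}
M(Y):=\sum_{p\le Y}\frac{a_p^2\log p}{p^2}=\log Y+O(1).
\end{equation}

\subsection{The method}\label{method}

As in \cite{nac}, we average \eqref{explicit} over $n=F(w)$, with $w$ of size $T$ and $X$ a little smaller than $T^2$. We also rely on Naccarato's key observation: Poisson summation in both variables leads back to twists by values of $F$, to which \eqref{rh} applies, as in Heath-Brown's treatment of the full family \cite{hb}. We depart from \cite{nac} in two ways.

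\begin{enumerate}
\item In \cite{nac}, the sum is split into classes modulo $q^3p$, and the resulting exponential sums are factored and evaluated. This leaves three terms to estimate, the last by a dyadic decomposition. We instead change the value of $\bigl(\frac{F(w)}p\bigr)$ at $w\equiv0\pmod p$, which turns it into a combination of indicator functions of lattices of index $p$. The duality is then just \eqref{poisson}: the vector $0$ gives the main term, and one partial summation bounds the rest.
\item In \cite{nac}, a sieve is used to show that each twist arises from a set of pairs $w$ of density zero. We omit this step altogether. The second and third terms of \eqref{explicit} add up to $\frac32$ on average, whereas the rank is at least $2$. The conductor term has to make up the difference, so the twist that we find automatically has large conductor.
\end{enumerate}

\section{Proof of the main result}

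\subsection{Setup}

Let $L$ be one of the $p+1$ lines through the origin of $\F_p^2$. As $F$ is homogeneous of even degree, the symbol $\bigl(\frac{F(w)}p\bigr)$ takes a single value $\sigma(L)$ on the nonzero points of $L$. The lines are spanned by the vectors $(x,1)$ and $(1,0)$, where $F$ takes the values $f(x)$ and $0$, so $\sum_L\sigma(L)=-a_p$. We identify each $L$ with its preimage in $\Z^2$, a lattice of index $p$. For $w\in\Z^2$ and $Y\ge1$, put
\[
c_p(w)=\sum_{L\ni w}\sigma(L)=
\begin{cases}
\leg{F(w)}{p}&\text{if }w\notin p\Z^2,\\[4pt]
-a_p&\text{if }w\in p\Z^2,
\end{cases}
\qquad\qquad
S_w(Y)=-\sum_{p\le Y}\frac{a_pc_p(w)\log p}{p}.
\]
The sum $S_w$ can stand in for $P_{F(w)}$ in both \eqref{explicit} and \eqref{rh}:

\begin{lem}\label{compare}
If $F(w)\ne0$, then $P_{F(w)}(Y)\le S_w(Y)+O\bigl(\sqrt{\log(2|w|)}\bigr)$. For every $w\ne0$ we have $S_w(Y)\ll(|w|Y)^\epsilon$.
\end{lem}

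\begin{proof}
Each $p\le Y$ with $w\in p\Z^2$ contributes $a_p^2(\log p)/p$ to $S_w(Y)$, and the total of these terms lies in $[0,4\log|w|]$. If $F(w)=0$, the rest of $S_w(Y)$ vanishes. Otherwise, the rest is $P_{F(w)}(Y)$ with the primes dividing $n=\Delta F(w)$ left out. The omitted terms are bounded by $2\sum_{\ell\mid n}\ell^{-1/2}\log\ell\ll\sqrt{\log|n|}$, as one sees by splitting the sum at $\ell=\log|n|$. Since $n\ll|w|^4$, this proves the first claim, and with \eqref{rh} the second.
\end{proof}

\subsection{The key estimate}

\begin{prop}\label{key}
Let $\Lambda\subset\Z^2$ be a lattice whose index $m$ divides $q^2$. For all $T,Y\ge1$,
\[
\sum_{w\in\Lambda}S_w(Y)W(w/T)=\frac{T^2}{m}M(Y)+O(Y^{1+\epsilon}).
\]
\end{prop}

\begin{proof}
Since $p\nmid m$, each lattice $\Lambda\cap L$ has covolume $mp$. Apply \eqref{poisson} to it, multiply by $\sigma(L)$, and sum over $L$. This gives
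\[
\sum_{w\in\Lambda}c_p(w)W(w/T)=\frac{T^2}{m}\sum_{w\in\Lambda}c_p(w)g_w(p),
\qquad\text{where}\quad g_w(t)=\frac1t\,\widehat W\Bigl(\frac{Tw}{mt}\Bigr).
\]
Now multiply by $-a_p(\log p)/p$ and sum over $p\le Y$. As $c_p(0)g_0(p)=-a_p/p$, the term $w=0$ on the right gives $T^2M(Y)/m$. By partial summation, the other terms give
\begin{equation}\label{dual}
\frac{T^2}{m}\sum_{w\in\Lambda\setminus\{0\}}\Bigl(S_w(Y)g_w(Y)-\int_1^YS_w(t)g_w'(t)\,dt\Bigr).
\end{equation}
Since $\widehat W$ is a Schwartz function, we have $|\widehat W(\xi)|+|\xi|\,|\nabla\widehat W(\xi)|\ll|\xi|^{-2-2\epsilon}$ for all $\xi\ne0$. Hence
\[
|g_w(t)|+t\,|g_w'(t)|\ll t^{1+2\epsilon}(T|w|)^{-2-2\epsilon}.
\]
By Lemma \ref{compare}, the expression \eqref{dual} is therefore $\ll Y^{1+3\epsilon}\sum_{w\ne0}|w|^{-2-\epsilon}\ll Y^{1+3\epsilon}$. It remains to replace $\epsilon$ by $\epsilon/3$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

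For $k\mid q$, let $\Lambda_k=\{(u,v)\in\Z^2: u\equiv v\ (\mathrm{mod}\ q),\ k\mid v\}$, a lattice of index $qk$. We have $\mathbf 1_I=\sum_{k\mid q}\mu(k)\mathbf 1_{\Lambda_k}$, and $I$ has density $\delta=\sum_{k\mid q}\mu(k)/(qk)=\varphi(q)/q^2>0$. So Proposition \ref{key} yields
\begin{equation}\label{average}
\sum_{w\in I}S_w(Y)W(w/T)=\delta T^2M(Y)+O(Y^{1+\epsilon}).
\end{equation}
Let $T\to\infty$, take $X=T^{9/5}$ and $\epsilon=1/10$, so that $X^{1+\epsilon}=o(T^2)$, and put
\[
R(w)=\frac{2}{\log^2X}\int_1^XS_w(Y)\frac{dY}{Y}.
\]
Integrating \eqref{average} and using \eqref{rs}, we find $\sum_{w\in I}R(w)W(w/T)\sim\delta T^2$. The total weight $\sum_{w\in I}W(w/T)$ is also asymptotic to $\delta T^2$, by Riemann sums. Hence, for each large $T$, there is some $w\in I$ with $W(w/T)>0$ and $R(w)\le1+o(1)$.

Let $d$ be the squarefree part of $F(w)$. Since $|w|\ll T$, Lemma \ref{even}, the bound \eqref{explicit} and Lemma \ref{compare} give
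\begin{equation}\label{final}
2\le\ran(E^d)\le\frac{\log N_{E^d}}{\log X}+\frac32+o(1).
\end{equation}
We use this in both directions. On the one hand, $|d|\le KT^4$ for a constant $K$, so $N_{E^d}\ll T^8$ and
\[
\ran(E^d)\le\frac{40}{9}+\frac32+o(1)=\frac{107}{18}+o(1)<6
\]
for large $T$. The rank is even by Lemma \ref{even}, so it is $2$ or $4$. On the other hand, \eqref{final} forces $N_{E^d}\ge X^{1/2-o(1)}$. This tends to infinity with $T$, so we obtain infinitely many twists.

Finally, choose $T$ with $KT^4=D$. Then $|d|\le D$, while $N_{E^d}\ll d^2$ gives $|d|\ge X^{1/4-o(1)}=D^{9/80-o(1)}$, which exceeds $D^{1/9}$ for large $D$. \qed

\end{document}
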